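# A short proof of the bound for the expected number of $k$-edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *$k$-edge* of a finite planar point set is a pair of its points whose line leaves exactly $k$ of the others on one side. Leroux and Rademacher proved that $n$ independent points, drawn from a distribution that vanishes on lines, have at most $10n(k+1)^{1/4}$ $k$-edges in expectation. Their proof combines the convex chain decomposition of the $k$-edge graph with a partition of the plane.

We give a short self-contained proof, with $3$ in place of $10$, that uses no structural property of $k$-edges. Its only geometric input is that the boundary of a convex polygon runs once from left to right and once back. Applied to samples of every size, this gives an exact identity that does not depend on the distribution. The bound then follows by comparing two independent random segments.

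## 1 Introduction

Take a set $S$ of $n$ points in the plane in *general position*, meaning that no three are collinear. The $k$-element subsets that a line can cut off from $S$ are its *$k$-sets*, and the *$k$-set problem* asks how many there can be. It is customary to count the closely related *$k$-edges* instead. These are the unordered pairs $\{p,q\}\subseteq S$ for which an open halfplane bounded by the line $pq$ contains exactly $k$ points of $S$.

The first upper bound, $O(n(k+1)^{1/2})$, is due to Lovász [10] and to Erdős, Lovász, Simmons and Straus [7]. Dey [5] lowered it to $O(n(k+1)^{1/3})$. For $k\le n/2$, Tóth [12] constructed sets with $ne^{\Omega(\sqrt{\log k})}$ $k$-edges. Two preprints of 2026 announce a power saving over Dey's bound [11] and the bound $O_\delta(n(k+1)^\delta)$ for every $\delta>0$ [8]; see [3, Section 1.1] for a summary. The latter would improve the order of growth in the theorem below. Our subject is the proof of that theorem, and we use none of these results.

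Bárány and Steiger [2] introduced the *probabilistic* version of the problem. It asks for $E_P(k,n)$, the expected number of $k$-edges of $n$ independent points with distribution $P$. Throughout, $P$ is a Borel probability distribution on $\mathbb R^2$ that gives measure zero to every line, so samples are almost surely in general position. Bárány and Steiger obtained linear bounds for circularly symmetric distributions and for uniform distributions on convex bodies. For arbitrary $P$, Leroux and Rademacher [9, Theorem 1.3] proved that $E_P(k,n)\le 10n(k+1)^{1/4}$.

### Main results

- **Expected number of $k$-edges.** We reprove the theorem of Leroux and Rademacher for all $P$, $k$ and $n$, with a smaller constant (Theorem 1.1).
- **A distribution-free identity.** Weight a random segment by the measure of the vertical strip that it spans. Then the weighted moments of the measure on one side of its line are the same for every $P$ (Lemma 2.1).

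### 1.1 Expected number of $k$-edges

Let $X_1,X_2,\dots$ be independent points with distribution $P$. Let $T$ be the $P$-measure of the open halfplane to the left of the directed line from $X_1$ to $X_2$. For $0\le k\le n-2$, put
$$
b(t)=\binom{n-2}{k}t^k(1-t)^{n-2-k}.
$$
Given $X_1$ and $X_2$, the probability that exactly $k$ of $X_3,\dots,X_n$ fall in this halfplane is $b(T)$. Every $k$-edge can be directed so as to have $k$ points on its left. Summing over ordered pairs therefore gives
$$
E_P(k,n)\le n(n-1)\,\mathbb E\,b(T). \tag{1}
$$
This is the formula of Bárány and Steiger [2], in the form that we need.

**Theorem 1.1.** *If $P$ is a Borel probability distribution on $\mathbb R^2$ that gives measure zero to every line, then for all $0\le k\le n-2$,*
$$
E_P(k,n)\le 3n(k+1)^{1/4}.
$$

The proof in [9] imports the decomposition of the $k$-edge graph into convex chains [1] to bound the number of edges that cross a vertical line. It cuts the plane into vertical strips of equal measure and treats edges between strips and edges within a strip separately. It then optimizes the number of strips.

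The proof in Section 2 has no $k$-edge graph, no partition and no parameter to choose. Geometry enters only through the convex hull, that is, through the case $k=0$. Hulls of samples of all sizes give an identity for every power of $T$. Since $b$ is a polynomial, the passage to general $k$ is just linearity.

We keep two ideas from [9]: horizontal distance is measured by $P$, and $b$ is bounded by its maximum. Lemma 2.1 takes the place of the convex chains. It can be read as an averaged form of Lovász's count of the edges that cross a line [7, 10], although its proof does not use that count. Expressing hull statistics through powers of $T$ is classical; see Efron [6]. The idea of learning about $k$-edges from hulls of random samples is due to Clarkson and Shor [4]. Wagner and Welzl [13] use moments in a related way for their continuous $h$-functions.

## 2 Bounding the expected number of $k$-edges

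### 2.1 Convex hulls

Let $F(x)=P\bigl((-\infty,x]\times\mathbb R\bigr)$, and let $U_i$ be the value of $F$ at the first coordinate of $X_i$. Vertical lines have measure zero, so $F$ is continuous. Hence $U_1,U_2,\dots$ are independent and uniform on $[0,1]$. The *width* of the segment $X_iX_j$ is $|U_i-U_j|$, and we write
$$
D=|U_1-U_2|.
$$

**Lemma 2.1.** *For every polynomial $f$,*
$$
\mathbb E\bigl[D\,f(T)\bigr]=2\int_0^1 t(1-t)f(t)\,dt .
$$

*Proof.* By linearity, it suffices to take $f(t)=t^{m-2}$ with $m\ge2$. Walk counterclockwise around the convex hull of $X_1,\dots,X_m$. (For $m=2$, walk along the segment and back.) The first coordinate moves monotonically from its minimum to its maximum and then monotonically back. As $F$ is nondecreasing, the widths of the steps add up to
$$
2\Bigl(\max_{i\le m}U_i-\min_{i\le m}U_i\Bigr).
$$
An ordered pair $(X_i,X_j)$ is a step of the walk exactly when the other $m-2$ points lie to the left of its directed line. For the pair $(X_1,X_2)$, this has conditional probability $T^{m-2}$ given $X_1,X_2$. Taking expectations, we get
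$$
m(m-1)\,\mathbb E\bigl[D\,T^{m-2}\bigr]=2\Bigl(\frac{m}{m+1}-\frac1{m+1}\Bigr).
$$
Thus $\mathbb E[D\,T^{m-2}]=\frac{2}{m(m+1)}=2\int_0^1t(1-t)\,t^{m-2}\,dt$. $\qquad\square$

### 2.2 Proof of Theorem 1.1

We need one standard estimate for binomial probabilities. It is usually derived from Stirling's formula; we include a direct proof for completeness.

**Lemma 2.2.** *If $2k\le n-2$, then $b(t)\le (k+1)^{-1/2}$ for all $t\in[0,1]$.*

*Proof.* We may assume $t\le\frac12$, because $b(t)\le b(1-t)$ for $t\ge\frac12$. A trial with success probability $t$ can then be run by tossing a fair coin with probability $2t$, and declaring failure otherwise. Conditioning on the number $j$ of coins tossed in $n-2$ trials shows that $b(t)$ is a weighted average of the numbers $a_j=\binom jk2^{-j}$. Since $a_j/a_{j-1}=j/(2j-2k)$ for $j>k$, the sequence is largest at $j=2k$. Finally,
$$
a_{2k}^2=\prod_{i=1}^k\Bigl(\frac{2i-1}{2i}\Bigr)^2\le\prod_{i=1}^k\frac{2i-1}{2i+1}=\frac1{2k+1}\le\frac1{k+1}.\qquad\square
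$$

To prove the theorem, we take two independent segments and let the wider one account for the pair.

*Proof of Theorem 1.1.* The $k$-edges and the $(n-2-k)$-edges are the same pairs, so we may assume $2k\le n-2$. Let $(T',D')$ be an independent copy of $(T,D)$. Since $D'$ is the distance between two independent uniform points of $[0,1]$, we have $\mathbb P(D'\le D\mid T,D)\le 2D$. Therefore
$$
\begin{aligned}
\bigl(\mathbb E\,b(T)\bigr)^2
&\le 2\,\mathbb E\bigl[b(T)\,b(T')\,\mathbf 1_{\{D'\le D\}}\bigr]
&&\text{by symmetry}\\[2pt]
&\le \frac{4}{\sqrt{k+1}}\;\mathbb E\bigl[D\,b(T)\bigr]
&&\text{by Lemma 2.2 applied to } b(T')\\[2pt]
&\le \frac{8}{\sqrt{k+1}}\int_0^1 t\,b(t)\,dt
&&\text{by Lemma 2.1.}
\end{aligned}
$$
The last integral is a beta integral, equal to
$$
\binom{n-2}{k}\frac{(k+1)!\,(n-2-k)!}{n!}=\frac{k+1}{n(n-1)}.
$$
By (1), $E_P(k,n)^2\le 8n(n-1)\sqrt{k+1}\le 9n^2\sqrt{k+1}$. $\qquad\square$

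## 3 Conclusion and open questions

The argument suggests two questions.

- **Other weights.** We used only two properties of $D$: the identity in Lemma 2.1 and the inequality $\mathbb P(D\le s)\le 2s$. Is there another weight, also computable from convex hulls, that gives an exponent below $1/4$ with an equally short proof?

- **Higher dimensions.** Lemma 2.1 relies on the fact that, on a line, the expected measure of the convex hull of $m$ random points is the same for all continuous distributions. A proof in $\mathbb R^3$ would project to the plane, where this fails: for $m\ge 3$, the measure is zero for the uniform distribution on a circle and positive for that on a disk. Is there a substitute for the identity that bounds the expected number of $k$-sets in $\mathbb R^d$?
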